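\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\FFF}{\mathscr{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\muu}{\boldsymbol{\mu}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\type}[1]{$\mathrm{#1}$}

\newtheorem{thm}[subsection]{}
\newtheorem{sthm}[equation]{}
\theoremstyle{definition}
\newtheorem{de}[subsection]{}
\newtheorem{sde}[equation]{}

\title[Finiteness of divisorial contractions]
{Finiteness of threefold divisorial contractions to singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
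Let $(X,P)$ be the germ of a terminal threefold at a singular point.
We prove that, up to automorphisms of the germ, there are only finitely many
divisorial contractions with center $P$. This answers a question of Paemurru.
We also determine, in terms of the anticanonical system, which of these
contractions move in continuous families.
In dimension four the finiteness fails.
\end{abstract}

\maketitle

\section{Introduction}

\begin{de}\label{definition}
Let $(X,P)$ be a complex analytic germ of a three-dimensional terminal
singularity of index $n\ge 1$.
A \emph{divisorial contraction with center $P$} is a projective bimeromorphic
morphism $f\colon Y\to X$ such that $Y$ has terminal singularities, $-K_Y$ is
$f$-ample, and the exceptional locus is a prime divisor $E$ with $f(E)=P$.
Its \emph{discrepancy} is the rational number $a>0$ defined by
\[
K_Y=f^*K_X+aE .
\]

The morphism $f$ is recovered from the valuation $\ord_E$, and we do not
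distinguish between contractions with the same valuation.
Two contractions are (locally analytically) \emph{equivalent} if an automorphism
of $(X,P)$ carries one valuation to the other.
Every contraction is the blowup of an ideal of finite colength, so it is
algebraic whenever $X$ is.
\end{de}

\begin{de}
For the types of terminal points we refer to \cite{Reid}. We allow $n=1$ in the
notation \type{cA}$/n$.
A smooth point is the center of infinitely many inequivalent contractions
\cite{Kawakita-2001}, while a cyclic quotient point of index $n>1$ is the center
of exactly one \cite{Kawamata}.
Over any point the contractions with $a\le 1$ are finite in number; those of
minimal discrepancy over a non-Gorenstein point were determined by Hayakawa
\cite{Hayakawa}.
The contractions with $a>1$ were described as weighted blowups by Kawakita
\cite{Kawakita-2002,Kawakita-2003,Kawakita-2005,Kawakita-2012} and Yamamoto
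\cite{Yamamoto}. The coordinates in this description depend on the contraction,
so it does not say how many contractions a given germ has.

Paemurru solved the counting problem for points of type \type{cA_k}
\cite[Theorem 6.5]{Paemurru}. Such a point has finitely many equivalence
classes of contractions, although it has uncountably many contractions as soon as
it has one with $a\ge 2$. An example of Okada shows that the second statement
does not extend to type \type{cE_7} (see \cite[\S 149.5]{Paemurru-2026}).
Paemurru asked whether the first one holds for every singular terminal point
\cite[Question 1.5]{Paemurru}, \cite[Question 149.9]{Paemurru-2026}.
We show that it does.
\end{de}

\begin{thm}\label{main-1}{\bf Theorem.}
Let $(X,P)$ be a three-dimensional terminal germ which is not smooth.
Then the divisorial contractions with center $P$ fall into finitely many
equivalence classes.
\end{thm}

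Whether a class is finite can be read off from the module
\[
\fb(f):=f_*\OOO_Y(-K_Y)\subset \OOO_X(-K_X).
\]
Put $\fj:=\OOO_X(-K_X)$ if $n>1$. If $n=1$, put $\fj:=J\cdot\OOO_X(-K_X)$, where
$J$ is the Jacobian ideal of the hypersurface germ $(X,P)$.

\begin{thm}\label{main-2}{\bf Theorem.}
Let $(X,P)$ be as in Theorem \ref{main-1}, and let $f$ run through the divisorial
contractions with center $P$.

\begin{sthm}\label{main-2-finite}
Only finitely many $f$ satisfy $\fj\subset\fb(f)$.
\end{sthm}

\begin{sthm}\label{main-2-infinite}
If $\fj\not\subset\fb(f)$, then the equivalence class of $f$ is uncountable.
In this case either $P$ is of type \type{cA}$/n$, or $P$ is of type \type{cD_4}
and $f$ is a weighted blowup with weights $(3,4,2,1)$ and $a=3$.
\end{sthm}

In particular, a singular point which is neither of type \type{cA}$/n$ nor of type
\type{cD_4} is the center of only finitely many divisorial contractions.
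\end{thm}

The proofs rest on the classification and on Kawakita's general elephant theorem.
The latter implies that $\fb(f)$ determines $f$ up to finitely many choices.
We combine this with a rigidity criterion for weighted filtrations
(Proposition \ref{rigidity}). In Section \ref{section-A} the criterion is applied
to the filtration defined by $E$; this includes a new proof of Theorem
\ref{main-1} for type \type{cA_k}. In Section \ref{section-D} it is applied to
an auxiliary filtration from which $\fb(f)$ can be recovered.
Example \ref{example-four} shows that Theorem \ref{main-1} is false in dimension
four.

\section{Preliminaries}

\begin{de}{\bf Setup.}\label{setup}
From now on $P$ is a singular point. Let $(X^\sharp,P^\sharp)\to (X,P)$ be the
index-one cover, with group $\muu_n$, and let $\fm$ be the maximal ideal of
$\OOO^\sharp:=\OOO_{X^\sharp,P^\sharp}$. For a semi-invariant
$\psi\in\OOO^\sharp$ put $\ord_E\psi:=\frac1n\ord_E\psi^n$.
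Fix a semi-invariant generator of $\omega_{X^\sharp}$. It identifies
$\OOO_X(-K_X)$ with the module of semi-invariants having the same character as
this generator. The section of $-K_Y$ given by such a semi-invariant $\psi$ has
order $\ord_E\psi-a\in\ZZ$ along $E$. Hence
\begin{equation}\label{eq-b}
\fb(f)=\{\psi\in\OOO_X(-K_X)\mid \ord_E\psi\ge a\}.
\end{equation}

When weights of the coordinates are given, $\wt\phi$ denotes the least weight of
a monomial of a power series $\phi$, and $\phi_0$ denotes the part of $\phi$ of
this weight. We write $M\in\phi$ if the monomial $M$ has a nonzero coefficient in
$\phi$; this includes the assertion that the exponents of $M$ are integers.
Partial derivatives are denoted by $\phi_x$, $\phi_{0,x}$, etc.
\end{de}

We quote the classification, keeping only the information that we use.
The series $q$, $q_1$, $q_2$ below are weighted homogeneous polynomials in $z$,
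$u$, and they may be zero.

\begin{thm}\label{classification}{\bf Theorem (Kawakita, Yamamoto).}
Assume that $a>1$. Then $X^\sharp$ is singular, and $f$ is the weighted blowup
for a suitable equivariant embedding of $X^\sharp$ in $\CC^4_{x,y,z,u}$
\textup(with equation $\phi=0$\textup) or in $\CC^5_{x,y,z,u,t}$.
The order of each coordinate along $E$ is its weight, and one of the following
holds.

\begin{enumerate}
\item[\type{(A1)}]
$P$ is of type \type{cA}$/n$, the action is $\muu_n(1,-1,b,0)$, and
$\phi=xy+g(z^n,u)$. The weights are
$(r_1,r_2,a,1)\in\ZZ^4+\ZZ\cdot\frac1n(1,-1,b,0)$, and
$\wt g=r_1+r_2$, $z^{(r_1+r_2)/a}\in g$.

\item[\type{(A2)}]
$P$ is of type \type{cA_1}, $a=4$, $\phi=x^2+z^3+yu$, and the weights are
$(3,5,2,1)$.

\item[\type{(A3)}]
$P$ is of type \type{cA_2} or \type{cD_4}, $a=3$, and the weights are
$(3,4,2,1)$. Here $\wt\phi=6$, $x^2,\,z^3,\,yu^2\in\phi$, and $yz\notin\phi$.

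\item[\type{(B1)}]
$P$ is of type \type{cD/2}, and every coordinate which is not
$\muu_2$-invariant has weight $\ge a$.

\item[\type{(B2)}]
$P$ is of type \type{cE}, $a=2$, and the weights are $(7,5,3,2)$ or
$(5,3,2,2,7)$.
\end{enumerate}
In the remaining cases $P$ is of type \type{cD} or \type{cE}, and $m\ge a\ge 2$
are integers.
\begin{enumerate}
\item[\type{(D1)}]
$\phi=x^2+xq+y^2u+p(y,z,u)$ and the weights are $(m+1,m,a,1)$.
Here $\wt q=m$, $\wt p\ge 2m+1$, $y^2u\notin p$, and $z^k\in p$, where
$2m+1=ka$, $k\ge 3$.

\item[\type{(D2)}]
The weights are $(m+1,m,a,1,m+2)$ and the equations are
\[
x^2+yt+p(y,z,u)=yu+z^k+uq+t=0.
\]
Here $\wt q=m$, $\wt p\ge 2m+2$, and $m+1=ka$, $k\ge 2$.

\item[\type{(D3)}]
$a\in\{2,4\}$, the weights are $(m+1,m,a,1,2m+1)$, and the equations are
\[
x^2+ut+p(y,z,u)=y^2+xq_1+q_2+t=0.
\]
Here $\wt q_1=m-1$, $\wt q_2=2m$, $\wt p\ge 2m+2$, and
$z^{(2m+2)/a}\in p$ or $z^{2m/a}\in q_2$.

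\item[\type{(D4)}]
$a=2$, $\phi=x^2+F(y,z,u)$, and the weights are $(m+1,m+1,2,1)$.
Here $\wt F=2m+2$ and $z^{m+1}\in F$.
\end{enumerate}
\end{thm}

\begin{sde}
That $X^\sharp$ is singular follows from \cite{Kawamata}.
The cases \type{(A1)}, \type{(D1)}, \type{(D2)}, and two of the three series in
\type{(B1)}, are the contractions of ordinary type
\cite[Theorem 1.2]{Kawakita-2005}. The exceptional types are listed in
\cite[\S 1]{Kawakita-2005}. Among them, the third series in \type{(B1)} is
described in \cite{Kawakita-2012} and \type{(A2)} in \cite{Kawakita-2002}.
The cases \type{(D3)}, \type{(D4)}, \type{(A3)} are the types \type{e1},
\type{e2}, \type{e3}, and \type{(B2)} consists of the types \type{e5} and
\type{e9}. These are described in \cite{Yamamoto}.
\end{sde}

\begin{de}\label{elephant}
Reid's general elephant conjecture holds for divisorial contractions to points:
a general member $S\in|-K_Y|$ is a normal surface with only Du Val singularities
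\cite{Kawakita-2003,Kawakita-2005}.
The surface $S$ does not contain $E$. Indeed, otherwise $E$ would be a connected
component of $S$, which is impossible because $-K_Y$ and $-E$ are both $f$-ample.
By inversion of adjunction \cite[Theorem 5.50]{KM} the pair $(Y,S)$ is PLT. It is
even canonical, because $K_Y+S$ is Cartier. Put $S_X:=f(S)$. Then
$K_Y+S=f^*(K_X+S_X)$. Thus $(X,S_X)$ is canonical, and $S_X$ is defined by an
element of $\fb(f)$. If $n=1$, adjunction shows that $S_X$ is Du Val.
\end{de}

\begin{thm}\label{lemma-b}{\bf Lemma.}
For any submodule $\fb\subset\OOO_X(-K_X)$ there are only finitely many
contractions $f$ with $\fb(f)=\fb$.
\end{thm}

\begin{proof}
We may assume that one such contraction exists. Let $I\subset\OOO_X$ be the ideal
generated by the $n$-th powers of the elements of $\fb$. By \eqref{eq-b} its zero
set is $\{P\}$. Take a resolution $\pi\colon W\to X$ which is an isomorphism
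outside $P$ and such that $I\cdot \OOO_W=\OOO_W(-nB)$ for a
$\mathbb{Q}$-divisor $B$. By \ref{elephant}, the discrepancy of any
$\pi$-exceptional divisor $G$ is at least $\ord_GS_X\ge\ord_GB$. So
\[
R:=K_W-\pi^*K_X-B\ge 0 .
\]
Now let $f$ be any contraction with $\fb(f)=\fb$. Then $\ord_EB\ge a$ by
\eqref{eq-b}, and therefore
\[
a(E,W)+\ord_ER=a-\ord_EB\le 0 .
\]
Since $W$ is smooth, $E$ is not exceptional over $W$. Hence it is one of the
finitely many $\pi$-exceptional divisors.
\end{proof}

\begin{sthm}\label{corollary-B}{\bf Corollary.}
The contractions with $a\le 1$ and those of types \type{(B1)}, \type{(B2)} are
finite in number. All of them satisfy $\fj\subset\fb(f)$.
\end{sthm}

\begin{proof}
If $n=1$, then $\fb(f)=\fm\supset J$ in these cases. Let $n>1$ and
$\psi\in\OOO_X(-K_X)$. The character of $\psi$ is nontrivial, so $\psi$ lies in
the ideal generated by the non-invariant coordinates. In the case \type{(B1)} this
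gives $\ord_E\psi\ge a$. If $a\le 1$, then $\ord_E\psi-a$ is an integer greater
than $-1$, and again $\ord_E\psi\ge a$. Thus $\fb(f)=\OOO_X(-K_X)$.
Now apply Lemma \ref{lemma-b}.
\end{proof}

\begin{de}{\bf Definition.}\label{charts}
Assume that $X^\sharp$ is singular, so that it is a hypersurface double point.
A \emph{chart} is a system of semi-invariant generators $x_1,\dots,x_4$ of $\fm$
together with positive rational weights $w=(w_1,\dots,w_4)$. Let $\phi$ be a
semi-invariant equation of $X^\sharp$ in these coordinates. The
\emph{filtration} of the chart consists of the ideals $\fa_i\subset\OOO^\sharp$
generated by the monomials of weight $\ge i$.

A \emph{negative derivation} of the chart is a nonzero $\muu_n$-invariant
polynomial vector field $\delta$ on $\CC^4$ which vanishes at the origin, is
weighted homogeneous of negative weight, and satisfies $\delta\phi_0=0$.
We say that $\delta$ \emph{lifts} if it is the part of least weight of a
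$\muu_n$-invariant holomorphic vector field $\xi$ with $\xi(0)=0$ and
$\xi\phi=0$.
\end{de}

The next proof compares a tangent space with the tangent space of an orbit, as in
the lemmas of Richardson \cite{Richardson} and Mather \cite{Mather}.

\begin{thm}\label{rigidity}{\bf Proposition.}
Fix the weights $w$.
\begin{enumerate}
\item[\textup{(i)}]
The filtrations of those charts all of whose negative derivations lift form
finitely many orbits under the $\muu_n$-equivariant automorphisms of
$(X^\sharp,P^\sharp)$.
\item[\textup{(ii)}]
The charts without negative derivations define only finitely many filtrations.
\end{enumerate}
\end{thm}

\begin{proof}
After rescaling we may assume that the $w_j$ are integers. Put $N:=2\max w_j$ and
$A:=\OOO^\sharp/\fm^N$. Let $\FFF$ be the scheme of flags of $\muu_n$-stable
subspaces
\[
A=I_0\supset I_1=\fm A\supset I_2\supset\dots\supset I_N,
\qquad I_iI_j\subset I_{\min(i+j,N)} .
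\]
It is closed in a finite disjoint union of flag varieties. A chart with weights
$w$ defines the point $(\fa_i/\fm^N)_{i\le N}$ of $\FFF$. This point determines
the whole filtration, because every $\fa_i$ is a sum of products of the ideals
$\fa_{w_j}$. Note also that $d:=\wt\phi\le N$.

Let $\fg$ be the Lie algebra of invariant vector fields on $X^\sharp$ vanishing at
$P^\sharp$. It acts on $A$, hence on $\FFF$. We claim that $\fg$ maps onto the
Zariski tangent space of $\FFF$ at a point as in (i), and that this tangent space
is zero at a point as in (ii).

A tangent vector is a flat deformation $\tilde I_i\subset A[\epsilon]$ of the
flag, where $\epsilon^2=0$. Lift $x_j$ to
$\tilde x_j=x_j+\epsilon\theta_j\in\tilde I_{w_j}$. Here $\theta_j$ can be taken to
be a polynomial without constant term which has the same character as $x_j$.
Put $\theta:=\sum\theta_j\,\partial/\partial x_j$. The monomials in the
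$\tilde x_j$ of weight $\ge i$ lie in $\tilde I_i$, and they span it by Nakayama's
lemma. So if $\theta$ has no terms of negative weight, then
$\tilde I_i=I_i[\epsilon]$ and the tangent vector is zero.

Otherwise let $\delta$ be the part of $\theta$ of least weight. We have
\[
\epsilon\cdot\theta\phi=\phi(\tilde x_1,\dots,\tilde x_4)
\in\til I_d\cap\epsilon A=\epsilon I_d .
\]
Since $\wt\phi=d$, it follows that the power series $\theta\phi$ has weight
$\ge d$. Hence $\delta\phi_0=0$, and $\delta$ is a negative derivation. This is
impossible in the case (ii). In the case (i) let $\xi$ be a lift of $\delta$.
The automorphism $1-\epsilon\xi$ of $A[\epsilon]$ changes our tangent vector by an
element of the image of $\fg$ and replaces $\theta$ with $\theta-\xi$, which has
greater weight. After finitely many such steps no terms of negative weight remain.
This proves the claim.

The points in (ii) are thus isolated in $\FFF$, so they are finite in number.
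To prove (i), let $\Gamma$ be the group of automorphisms of the germ generated by
the flows of the elements of $\fg$, and let $\FFF^\circ\subset\FFF$ be the set of
points at which $\fg$ maps onto the tangent space. The $\Gamma$-orbit of such a
point contains the germ of a manifold with the full Zariski tangent space. Hence
$\FFF$ is smooth at this point and the orbit is open in the classical topology.
Therefore $\FFF^\circ$ is Zariski open in the smooth locus of $\FFF$, and its
finitely many connected components are the $\Gamma$-orbits in it.
\end{proof}

\section{Case \type{(A)}}\label{section-A}

\begin{de}{\bf Setup.}
In this section $f$ is of type \type{(A1)}, \type{(A2)} or \type{(A3)}. Theorem
\ref{classification} provides a chart, and the filtration of this chart determines
$f$. Put $d:=\wt\phi$. The polynomial $\phi_0$ is irreducible, and
$\ord_E\psi=\wt\psi$ for every semi-invariant series $\psi$ with $\wt\psi<d$.

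In the case \type{(A1)} we have $z\notin g$, because $X^\sharp$ is singular. So
$d\ge 2a>2$ and
\begin{equation}\label{eq-A1}
\wt\phi_z\ge d-a\ge d/2\ge a,\qquad \wt\phi_u\ge d-1\ge d/2\ge a .
\end{equation}
In this case $\omega_{X^\sharp}$ is generated by $dx\wedge dz\wedge du/x$, so
$\OOO_X(-K_X)$ consists of the semi-invariants with the character of $z$.
\end{de}

\begin{thm}\label{lemma-A-weights}{\bf Lemma.}
For a given germ $(X,P)$ only finitely many systems of weights occur.
\end{thm}

\begin{proof}
Only \type{(A1)} has to be considered. By \eqref{eq-A1}, the restrictions of
$\phi$ and of its partial derivatives to the $u$-axis vanish to order at least
$d/2$. Hence $d/2$ does not exceed the Tjurina number of $X^\sharp$. The weights
are positive elements of $\frac1n\ZZ$ not exceeding $d$.
\end{proof}

\begin{thm}\label{lemma-A-lift}{\bf Lemma.}
Every negative derivation $\delta$ lifts.
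\end{thm}

\begin{proof}
Invariant monomials have integral weights, and $u$ is an invariant of weight $1$.
As $\delta u$ has no constant term, we get $\delta u=0$. Thus
\[
\phi_{0,x}\,\delta x+\phi_{0,y}\,\delta y+\phi_{0,z}\,\delta z=0 .
\]
The common zero set of $\phi_{0,x}$, $\phi_{0,y}$, $\phi_{0,z}$ in $\CC^4$ is
one-dimensional. Indeed, in the case \type{(A1)} it is $\{x=y=g_{0,z}=0\}$ with
$g_{0,z}\ne0$. In the other two cases $\phi_{0,y}$ is a nonzero multiple of a
power of $u$ and $\phi_0|_{u=0}=c_1x^2+c_2z^3$ with $c_1c_2\neq0$, so the zero set
is the $y$-axis.

Hence these three polynomials form a regular sequence, and all relations among
them are Koszul relations. Writing $(x_1,x_2,x_3)=(x,y,z)$, we obtain
\begin{equation}\label{eq-Koszul}
\delta=\sum_{1\le i<j\le 3}c_{ij}
\bigl(\phi_{0,x_i}\,\partial_{x_j}-\phi_{0,x_j}\,\partial_{x_i}\bigr),
\end{equation}
where each summand is weighted homogeneous of the same weight as $\delta$.
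Replace $\phi_0$ with $\phi$ on the right and average over $\muu_n$. The resulting
vector field annihilates $\phi$, and its part of least weight is $\delta$. It
vanishes at the origin because $X^\sharp$ is singular.
\end{proof}

\begin{thm}\label{lemma-A-move}{\bf Lemma.}
If $\fj\subset\fb(f)$, then the chart has no negative derivations.
If $\fj\not\subset\fb(f)$, then the equivalence class of $f$ is uncountable.
\end{thm}

\begin{proof}
Suppose that an invariant vector field $\xi$ on $X^\sharp$ vanishes at $P^\sharp$
and does not preserve $\fb(f)$. Then $s\mapsto\exp(s\xi)\,\fb(f)$ is a
nonconstant holomorphic map from $\CC$ to a Grassmannian, so the class of $f$ is
uncountable. We consider two cases.

\begin{sde}{\bf Case \type{(A2)} or \type{(A3)}.}
Here $\ord_E\phi_y\le 2<a$, so $\fj\not\subset\fb(f)$.
Take $\xi=\phi_y\partial_x-\phi_x\partial_y$.
In the case \type{(A2)} we have $y\in\fb(f)$ and $\ord_E\xi y=3<a$.
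In the case \type{(A3)} we have $x\in\fb(f)$ and $\ord_E\xi x=2<a$.
\end{sde}

\begin{sde}{\bf Case \type{(A1)}.}
Let $\delta$ be a negative derivation. If $\delta z=0$, then
$y\,\delta x+x\,\delta y=0$, and $\delta$ is a polynomial multiple of
$x\partial_x-y\partial_y$. Such a field cannot have negative weight. So
$\delta z\ne0$. This polynomial has the character of $z$, has weight less than
$a$, and lies in the ideal $(x,y)\subset\OOO^\sharp$ by \eqref{eq-Koszul}.
Hence $\delta z\in\fj\setminus\fb(f)$. This proves the first assertion.

Now assume that $\fj\not\subset\fb(f)$. Then there is a monomial $M$ of weight
less than $a$ which has the character of $z$ and is divisible by $x$ or by $y$.
For $n=1$ this follows from \eqref{eq-A1}. For $n>1$ it holds because a monomial
in $z$ and $u$ of weight less than $a$ is invariant. By symmetry we may assume
that $x$ divides $M$. The field
\[
\xi=\frac Mx\,(x\,\partial_z-\phi_z\,\partial_y)
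\]
is invariant and annihilates $\phi$. It sends $z\in\fb(f)$ to
$M\notin\fb(f)$.
\end{sde}
\end{proof}

Proposition \ref{rigidity} and the three lemmas give the following.

\begin{thm}\label{corollary-A}{\bf Corollary.}
The contractions of types \type{(A1)}--\type{(A3)} with center $P$ form finitely
many equivalence classes. Only finitely many of them satisfy
$\fj\subset\fb(f)$, and each of the others has an uncountable class.
\end{thm}

\section{Case \type{(D)}}\label{section-D}

In this section we prove the following proposition and complete the proofs of
Theorems \ref{main-1} and \ref{main-2}.

\begin{thm}\label{proposition-D}{\bf Proposition.}
The contractions of types \type{(D1)}--\type{(D4)} with center $P$ are finite in
number. All of them satisfy $\fj\subset\fb(f)$.
\end{thm}

\begin{de}{\bf Setup.}\label{setup-D}
Eliminate $t$ and complete the square in $x$. The equation becomes
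$\phi=x^2+F(y,z,u)$, where
\[
F=
\begin{cases}
y^2u+p-\frac14q^2&\text{in the case \type{(D1)}},\\[2pt]
-y^2u-y(z^k+uq)+p&\text{in the case \type{(D2)}},\\[2pt]
-y^2u+p-uq_2-\frac14u^2q_1^2&\text{in the case \type{(D3)}},
\end{cases}
\]
and $F$ is unchanged in the case \type{(D4)}. The new coordinate $x$ satisfies
$\ord_Ex\ge m\ge a$. Since $\ord_Eu=1$, we have
\begin{equation}\label{eq-b-D}
\fb(f)=(x,y,z,u^a).
\end{equation}
In the rest of the proof $\wt$ refers to the weights $\wt(y,z,u)=(m,a,1)$, also
in the case \type{(D4)}. Write
\begin{equation}\label{eq-F}
F=y^2\bigl(cu+\rho(y,z,u)\bigr)+y\,h(z,u)+g(z,u),\qquad c\in\CC,\quad u\notin\rho .
\end{equation}
Then
\begin{equation}\label{eq-orders}
\wt\rho\ge2,\qquad \wt h\ge m+1,\qquad \wt g\ge 2m .
\end{equation}
In the case \type{(D4)} we use here that $y^2\notin F$, because $P$ is not of type
\type{cA}. In this case we also have $\wt g\ge 2m+2$.

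It follows that $F$ and its partial derivatives have weight at least $m$. So
\[
J\subset(x,y,z,u^m)\subset\fb(f).
\]
This proves the second assertion of Proposition \ref{proposition-D}. It also
shows that $a$ and $m$ are bounded by the Tjurina number of $X$. By Lemma
\ref{lemma-b} it remains to prove that, for given $a$ and $m$, only finitely many
ideals \eqref{eq-b-D} occur. There are two subcases.
\end{de}

\begin{de}{\bf Subcase: $c\ne0$.}
Rescale $u$ so that $c=1$. Call a polynomial $\eta(z,u)$ a \emph{shift} if
$\wt\eta\ge m$. For a shift $\eta$ write
\[
F(y+\eta,z,u)=y^2(u+\rho_\eta)+y\,h_\eta(z,u)+g_\eta(z,u).
\]
Then
\begin{equation}\label{eq-shift}
\begin{aligned}
h_\eta&=h+2u\eta+(\text{terms of weight}\ge m+2),\\
g_\eta&=g+\eta h+u\eta^2+(\text{terms of weight}\ge 2m+2).
\end{aligned}
\end{equation}
This change of coordinates preserves \eqref{eq-b-D} and \eqref{eq-orders}.

\begin{sthm}\label{claim-monomial}{\bf Claim.}
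For every shift $\eta$, either $h_\eta$ contains a monomial $z^ju^l$ with
$(a-1)j+l\le m$, or $g_\eta$ contains a monomial $z^ju^l$ with
$(a-1)j+l\le 2m-1$.
\end{sthm}

\begin{proof}
Assume the contrary. Then a monomial $z^ju^l$ has weight $\ge m+1+j$ if it occurs
in $h_\eta$, and weight $\ge 2m+j$ if it occurs in $g_\eta$. Since $m\ge a$, we get
\[
z^{(m+1)/a},\ uz^{m/a}\notin h_\eta,\qquad
z^{(2m+1)/a},\ uz^{2m/a},\ z^{(2m+2)/a}\notin g_\eta .
\]
By \eqref{eq-shift} it follows that $z^{(m+1)/a}\notin h$, that is,
$\wt h(z,0)\ge m+2$. This excludes \type{(D2)}. Moreover,
$\wt(g_\eta-g)(z,0)\ge 2m+2$. So $z^{(2m+1)/a}\notin g$, which excludes
\type{(D1)}.

Let $\lambda$, $\beta$, $\gamma$ be the coefficients of $z^{m/a}$ in $\eta$, of
$uz^{m/a}$ in $h$, and of $uz^{2m/a}$ in $g$, respectively. (The coefficient is
zero if the exponent is not an integer.) Comparing coefficients in
\eqref{eq-shift}, we obtain
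\[
\beta+2\lambda=0,\qquad \gamma+\lambda\beta+\lambda^2=0 .
\]
We have $\beta=0$ in the case \type{(D3)} and $\gamma=0$ in the case \type{(D4)}.
In both cases $\lambda=\beta=\gamma=0$. Hence $\wt\eta(z,0)\ge m+1$. The identity
\[
g_\eta-g=\eta h+u\eta^2+\eta^2\rho(\eta,z,u)
\]
now gives $\wt(g_\eta-g)(z,0)\ge 2m+3$. Thus $g$ contains neither $uz^{2m/a}$ nor
$z^{(2m+2)/a}$. This contradicts both \type{(D3)} and \type{(D4)}.
\end{proof}

\begin{sde}
Put $\varepsilon:=1/(2m+1)$ and $\alpha:=a-1+\varepsilon$, so that
$1<\alpha<a$. Let $\sigma$ be the weight with $\sigma(z)=\alpha$, $\sigma(u)=1$,
and put
\[
D(\eta):=\min\{\sigma(g_\eta),\ 2\sigma(h_\eta)-1\}.
\]
We have $\sigma(z^ju^l)\le(1+\varepsilon)\bigl((a-1)j+l\bigr)$. So Claim
\ref{claim-monomial} gives $D(\eta)<2m$ for every shift. Since
$D(\eta)\in\varepsilon\ZZ$, the maximum $D$ of these numbers is attained.

We claim that
\[
2\alpha+1\le D<2m .
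\]
For $i=1,2$, a monomial in $z$, $u$ with $\wt\ge ia+1$ has $\sigma$-weight at
least $i\alpha+1$. By \eqref{eq-orders} this gives $\sigma(h)\ge\alpha+1$. It also
gives $\sigma(g)\ge2\alpha+1$ unless $\wt g=2m=2a$. The latter can happen only in
the case \type{(D3)}. Then the part of $g$ of weight $2a$ is a multiple of
$u^2q_1^2$, where $\wt q_1=a-1$. So it is a multiple of $u^{2a}$, and
$2a>2\alpha+1$. Hence $D\ge D(0)\ge 2\alpha+1$ in all cases.

We now perform a shift for which the maximum is attained, as in Hironaka's
preparation of a Newton polyhedron \cite{Hironaka}. A sum of shifts is a shift, so
in the new coordinates $D(\eta)\le D(0)=D$ for every $\eta$. Extend $\sigma$ by
\[
\sigma(x)=D/2,\qquad \sigma(y)=(D-1)/2 .
\]
Then $\sigma(x)>\sigma(y)\ge\sigma(z)>\sigma(u)=1$. Every monomial of $\rho$ is
divisible by $y$, $z$ or $u^2$, so $\sigma(\rho)>1$. Therefore the part of $\phi$
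of least $\sigma$-weight is
\[
\phi^\sigma=x^2+y^2u+y\,h^\sigma+g^\sigma ,
\]
where $h^\sigma$ and $g^\sigma$ are the parts of $h$ and $g$ of $\sigma$-weights
$(D+1)/2$ and $D$. Put $\Delta:=(h^\sigma)^2-4ug^\sigma$.
\end{sde}

\begin{sthm}\label{claim-discriminant}{\bf Claim.}
$\partial\Delta/\partial z\ne0$.
\end{sthm}

\begin{proof}
By \eqref{eq-orders} and the inequality $D<2m$, neither $h^\sigma$ nor $g^\sigma$
contains a power of $u$. So $z$ divides $\Delta$, and it suffices to show that
$\Delta\neq0$. If $\Delta=0$, then $h^\sigma=-2u\eta$ and $g^\sigma=u\eta^2$ for a
polynomial $\eta$ of the same $\sigma$-weight as $y$. This $\eta$ is a shift by
\eqref{eq-orders}. The part of $F(y+\eta,z,u)$ of least $\sigma$-weight is $y^2u$.
Hence $D(\eta)>D$, a contradiction.
\end{proof}

\begin{sthm}\label{claim-rigid}{\bf Claim.}
The chart $(x,y,z,u)$ with the weights $\sigma$ has no negative derivations.
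\end{sthm}

\begin{proof}
Let $\delta$ be one. The inequalities between the weights give
\[
\delta u=0,\qquad \delta z\in\CC[u],\qquad \delta y\in\CC[z,u],\qquad
\delta x\in\CC[y,z,u].
\]
Put $v:=2uy+h^\sigma$. Then $4u\phi^\sigma=4ux^2+v^2-\Delta$, and so
\[
8ux\,\delta x+2v\,\delta v-\frac{\partial\Delta}{\partial z}\,\delta z=0,
\qquad \delta v\in\CC[z,u].
\]
The coefficient of $x$ gives $\delta x=0$. Then the coefficient of $y$ gives
$\delta v=0$. Now $\delta z=0$ by Claim \ref{claim-discriminant}, and finally
$\delta y=0$. Thus $\delta=0$, a contradiction.
\end{proof}

For given $a$ and $m$ there are finitely many possible values of $D$. By Claim
\ref{claim-rigid} and Proposition \ref{rigidity}(ii), the charts just constructed
define only finitely many filtrations. Finally, the ideal \eqref{eq-b-D} is a
member of the filtration: it is generated by the monomials of $\sigma$-weight
$\ge\alpha$. This settles the subcase $c\ne0$.
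\end{de}

\begin{de}{\bf Subcase: $c=0$.}
Then $f$ is of type \type{(D4)}. The ideal $\fb(f)=(x,y,z,u^2)$ is determined by
the tangent direction $o$ of the $u$-axis, so we have to show that there are
finitely many possibilities for $o$.

\begin{sthm}{\bf Claim.}
$m=2$, and $h$ contains $zu$ or $u^3$.
\end{sthm}

\begin{proof}
Otherwise $\wt h\ge4$. Then $\phi$ has order at least $6$ for the weights
$(3,2,2,1)$ of $(x,y,z,u)$. By \ref{elephant} some $\psi\in\fb(f)$ defines a
Du Val surface. This remains true after adding a small multiple of $z$, so we may
assume that $z\in\psi$. The equation $\psi=0$ then expresses $z$ as a series in
$x$, $y$, $u$ of order at least $2$ for the weights $(3,2,1)$. Thus our surface is
given in $\CC^3_{x,y,u}$ by an equation of order at least $6=3+2+1$. Such a
surface is not Du Val, a contradiction.
\end{proof}

It follows that the cubic part of $F$ has the form
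\[
F_3=\beta yzu+C(y,z),\qquad \beta\in\CC,\quad z^3\in C .
\]
The plane $\{x=0\}$ in the projectivized tangent space of $X$ and the cubic curve
$\{F_3=0\}$ in this plane do not depend on the coordinates. The point $o$ is a
singular point of this cubic. If the cubic is reduced, this leaves finitely many
possibilities. If it is not reduced, then $o$ is not a node, so $\beta=0$ and all
components of the cubic are lines through $o$. If there are two distinct lines,
then $o$ is their common point.

It remains to consider the case where the cubic is a triple line. Then
$F_3=\ell^3$ for a linear form $\ell(y,z)$ with $z\in\ell$. We have $yu^3\in F$ by
the claim, and $zu^3\notin F$. So the quartic part of $F$ is not divisible by
$\ell$. Thus, using any one such contraction, we can fix coordinates in which $X$
is given by
\[
x'^2+z'^3+G(y',z',u')=0,\qquad G\in(y',z',u')^4,\quad G_4(y',0,u')\ne0,
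\]
where $G_4$ is the quartic part of $G$.

Now take any contraction belonging to this subcase. Along its $u$-axis, the
equation $\phi$ vanishes to order $\ge6$ and all partial derivatives of $\phi$
vanish to order $\ge3$. These conditions are preserved by coordinate changes and
by multiplication of $\phi$ by a unit. In the fixed coordinates they show first
that $x'$ vanishes to order $\ge3$ and $z'$ to order $\ge2$ along this curve.
They then show that its tangent direction $o$ satisfies
\[
x'=z'=G_4(y',0,u')=0 .
\]
This leaves at most four possibilities. Proposition \ref{proposition-D} is proved.
\end{de}

\begin{de}{\bf Proof of Theorems \ref{main-1} and \ref{main-2}.}
By Theorem \ref{classification}, Corollary \ref{corollary-B} and Proposition
\ref{proposition-D}, the contractions which are not of types
\type{(A1)}--\type{(A3)} are finite in number and satisfy $\fj\subset\fb(f)$.
Both theorems now follow from Corollary \ref{corollary-A}. \qed
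\end{de}

\begin{de}{\bf Example.}
The exception for \type{cD_4} in Theorem \ref{main-2} is necessary
(cf. \cite{Yamamoto}). Let
\[
X=\{x^2+z^3+yu(y+u)=0\}\subset\CC^4 ,
\]
and let $Y$ be the weighted blowup with weights $(3,4,2,1)$. Its only singular
point lies in the $y$-chart and is the terminal point
\[
\{x^2+z^3+u^2+s^3u=0\}/\muu_4(3,2,1,3)\subset\CC^4_{x,z,u,s}/\muu_4
\]
of type \type{cAx/4}. So $Y\to X$ is a contraction of type \type{(A3)}, and its
equivalence class is uncountable.
\end{de}

\begin{de}\label{example-four}{\bf Example.}
The definitions of \ref{definition} make sense in any dimension. Let
$Q(z_1,z_2,z_3)$ define a smooth plane quartic, and put
\[
X=\{xy+Q(z_1,z_2,z_3)=0\}\subset\CC^5 .
\]
The origin is an isolated singular point, and two general linear forms in the
$z_i$ cut out a Du Val surface of type \type{A_3}. By inversion of adjunction every
divisor over the origin has log discrepancy greater than $2$, hence at least $3$.
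Therefore $X$ is terminal. So is $X/\{\pm1\}$, because the log discrepancies of
the divisors over its singular point are at least $3/2$.

Take any line meeting the quartic transversely, and choose the $z_i$ so that this
line is $\{z_3=0\}$. Let $Y$ be the weighted blowup with
\[
\wt(x,y,z_1,z_2,z_3)=(1,3,1,1,2).
\]
Its exceptional divisor is the irreducible hypersurface
$\phi_0:=xy+Q(z_1,z_2,0)=0$, and the discrepancy is $3$. There are exactly two
singular points on $Y$. The one in the $y$-chart is the terminal quotient point
$\frac13(2,1,1,2)$. The one in the $z_3$-chart is isomorphic to $X/\{\pm1\}$.
Hence $Y\to X$ is a divisorial contraction.

Equivalent contractions have isomorphic graded rings
$\CC[x,y,z_1,z_2,z_3]/(\phi_0)$. Such an isomorphism preserves $\phi_0$ and
$x=\phi_{0,y}$ up to scalars. Reducing modulo $x$, we see that it preserves the
$j$-invariant of the binary quartic $Q(z_1,z_2,0)$. This invariant is a nonconstant
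function of the line, since it tends to infinity as the line approaches a simple
tangent. Thus the origin of $X$ is the center of uncountably many pairwise
inequivalent divisorial contractions.
\end{de}

\end{document}
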